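\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{titlepage}
\begin{center}
{\Large\bf Superpolynomial Slowing Down of Multicanonical\\[2mm]
Simulations of the 3D Ising Spin Glass}\\
\vspace{1cm}
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{4cm}
\begin{center}
{\bf Abstract:}
\end{center}

We prove that the multicanonical ergodicity time of the three-dimensional
$\pm J$ Edwards-Anderson spin glass grows faster than any power of the
number $N$ of spins. For all but a fraction $e^{-\sqrt N}$ of the
realizations it is at least $\exp[c(\ln N)^{5/3}]$, for every choice of
energy-dependent weights and every local updating scheme. Flat-histogram
runs of polynomial length miss the groundstate energy density by more than
$\exp[-C(\ln N)^{3/5}]$, which asymptotically exceeds any power law finite
size correction. Corresponding bounds hold in all dimensions $d\ge2$.
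\end{titlepage}

How long a simulation needs to reach the groundstates of a spin glass is a
basic question in the numerical study of disordered systems, for a review
of the field see \cite{BY}. Berg, Celik and Hansmann \cite{BCH} applied the
multicanonical ensemble \cite{BN} to the 3D Edwards-Anderson model. Their
groundstate energy and entropy estimates rest on repeated trips between the
disordered phase and the groundstates. For the cost of a trip they found
the power law $N^{3.4(2)}$ on lattices with up to $N=12^3$ spins. In this
letter we prove that no power law can hold asymptotically, however the
weights are chosen, and we bound from below the error which a run of
polynomial length leaves in the groundstate estimates.

We consider the Hamiltonian
\begin{equation}
H(s)=-\sum_{\langle xy\rangle}J_{xy}s_xs_y ,\qquad s_x=\pm1,
\end{equation}
with nearest neighbour bonds on a periodic lattice of $N=L^d$ sites,
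$d\ge2$. The couplings $J_{xy}=\pm1$ are uniformly distributed, with or
without the constraint $\sum J_{xy}=0$ of \cite{BCH}. We write $E^0$ for
the groundstate energy and $n(E)$ for the number of configurations of
energy $E$. As the coordination number is even, all energy differences are
multiples of four.

What is known about the slowing down for this model comes from simulations.
Flat-histogram data are fitted by exponentials in $L$, both in 2D
\cite{Dayal} and in 3D \cite{Alder}. Other weights have been proposed
\cite{HS,THT,MSJ}, and the gain reported in \cite{MSJ} increases with $L$.
Such data cannot decide whether some choice of weights restores a power
law. Neither can NP-hardness \cite{Bar}, which concerns the worst
realizations. Slow mixing has been proven for tempering in mean field
models \cite{BR} and for local canonical updates with special 2D coupling
patterns \cite{GR}. We know of no earlier superpolynomial bound for
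generalized ensembles on typical realizations of (1).

Our argument draws on several older ideas. Rare unfrustrated regions were
identified as a cause of slow relaxation in \cite{RSP}, for rigorous work
on rare regions at fixed temperature see \cite{CMM}. Huse and Fisher
\cite{HF} explained residual energies after slow cooling by two-level
systems with small gaps and large barriers. Recurring bond patterns give
bounds on the groundstate entropy \cite{ARS,PP}, and frustrated loops are
used to plant groundstates \cite{Hen}. We add a $\pm J$ two-level system
whose gap is four for \emph{every} state of the surrounding spins, and a
counting argument which works on each energy level separately and therefore
for all weights at once.

By a generalized ensemble we mean any probability distribution of the form
\begin{equation}
\pi(s)=w(H(s)).
\label{ens}
\end{equation}
The multicanonical choice is $w(E)\propto1/n(E)$, but $w$ may depend on the
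realization in any way. A simulation is a sequence of random steps, each of
which leaves $\pi$ invariant. Detailed balance is not required. Auxiliary
variables are allowed if the equilibrium distribution of the spins has the
form (\ref{ens}). This includes simulated tempering \cite{MP} and any
single replica of parallel tempering \cite{HN}, followed through its
changes of temperature, since for these $\pi$ is a mixture of canonical
distributions.

Fix $\epsilon>0$ and call $s$ \emph{hot} if $H(s)\ge E^0+\epsilon N$. For
$L\ge4$ one always has $E^0\le-N/2$: satisfy $L-1$ bonds on each lattice
line in the first direction and average over the overall signs of the
lines. With $\epsilon=1/4$ all configurations with $H\ge-N/4$ are therefore
hot. Let $R_t$ count the round trips from a hot configuration to a
groundstate and back in $t$ steps of an equilibrium run. The ergodicity
time is $\tau=\liminf_{t\to\infty}t/\langle R_t\rangle$. Our results follow
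from a statement which involves neither weights nor transition
probabilities.

\medskip\noindent
{\bf Theorem.} {\it There are constants $c,\delta_0>0$, depending only on
$d$ and $\epsilon$, with the following property. Let
$N^{-1/2}\le\delta\le\delta_0$. For all but a fraction $e^{-\sqrt N}$ of
the realizations there is a set $G$ of configurations such that:

(a) Every sequence of configurations which starts hot, ends with
$H\le E^0+\delta N$, and changes at most $c\ln(1/\delta)$ spins per step
contains a member of $G$.

(b) For every $E$, at most $\eta\,n(E)$ members of $G$ have energy $E$,
where}
\begin{equation}
\eta=N\exp\left[-c\,(\ln 1/\delta)^{2-1/d}\right].
\label{eta}
\end{equation}

By (b), $\pi(G)\le\eta$ in every ensemble (\ref{ens}). By (a), each round
trip needs its own visit to $G$, so $\langle R_t\rangle\le(t+1)\eta$. We
take $\delta=N^{-1/2}$ and obtain, for large $N$ and some $c'>0$,
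\begin{equation}
\tau\ \ge\ \exp\left[c'(\ln N)^{2-1/d}\right].
\label{tau}
\end{equation}
On the realizations of the theorem this holds simultaneously for all
weights and all updates which change at most $(c/2)\ln N$ spins per step.
It remains true if a trip only has to come within $\sqrt N$ of $E^0$.
Measuring time in sweeps merely changes $c'$.

Next consider a run of at most $N^a$ single-spin updates from a uniformly
random start, with $a$ fixed. Assume that $\pi(s)\ge N^{-a}2^{-N}$ for all
$s$. Since $n(E)\le2^N$, this is true if each occupied energy level has
probability at least $N^{-a}$, as for an approximately flat histogram. It
is also true if this holds up to some level and $w$ is constant from there
on, as in \cite{BCH}. Let $\hat E$ be the lowest energy found. We claim
that for large $N$, for all but a fraction $e^{-\sqrt N}$ of the
realizations, and with probability at least $1-17d/N$ over the run,
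\begin{equation}
\frac{\hat E-E^0}{N}\ >\ \delta_N
=\exp\left[-C(\ln N)^{d/(2d-1)}\right],
\label{bias}
\end{equation}
where $cC^{2-1/d}=2a+3$. To see this, use the theorem with $\epsilon=1/4$
and $\delta=\delta_N$, so that $\eta=N^{-2a-2}$. The initial energy has
mean zero and variance $dN$. By Chebyshev's inequality the start is hot
except with probability $16d/N$. The distribution of the spins is bounded
by $N^a\pi$ initially, and hence at all times. So $G$ is visited with
probability at most $(N^a+1)N^a\eta\le2/N^2$, and (\ref{bias}) follows from
(a). Table~1 collects the bounds for two and three dimensions.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{||l|c|c||}\hline
 & $d=2$ & $d=3$\\ \hline
ergodicity time $\tau$ & $\exp[c'(\ln N)^{3/2}]$ & $\exp[c'(\ln N)^{5/3}]$\\ \hline
error $(\hat E-E^0)/N$ & $\exp[-C(\ln N)^{2/3}]$ & $\exp[-C(\ln N)^{3/5}]$\\ \hline
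\end{tabular}
\caption{\em The lower bounds (\ref{tau}) and (\ref{bias}).}
\end{table}

We turn to the proof of the theorem, which uses two standard isoperimetric
facts. First, at least $2d\,v^{1-1/d}$ bonds leave a set of $v$ sites of
$\mathbb Z^d$. Indeed, the Loomis-Whitney inequality \cite{LW} says that
the product of the sizes of the $d$ coordinate projections is at least
$v^{d-1}$, and each projected point accounts for at least two such bonds.
Second, if the minority sign occurs $v$ times in a cube of side $m$, then
\begin{equation}
\#\{\hbox{bonds of the cube with unequal spins}\}\ \ge\ 2v/m .
\label{iso}
\end{equation}
To see this, join each ordered pair of sites by the path which adjusts the
coordinates one after another. At least $vm^d$ pairs have unequal spins,
and no bond lies on more than $m^{d+1}/2$ paths.

The two-level system is a ferromagnetic region with two layers of
frustrated plaquettes. The outer layer shields it from its surroundings and
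the inner layer nearly detaches a core. Let $\ell$ be a large integer,
$\|x\|=\max_i|x_i|$, and let $e_1,\dots,e_d$ be the unit vectors. The
region is
\begin{equation}
D=\{x\in\mathbb Z^d:\ \phi(x)\le9\ell\},\qquad
\phi(x)=\max_{i<j}\,(|x_i|+|x_j|),
\end{equation}
a rhombic dodecahedron for $d=3$. This shape is chosen because almost every
site adjacent to it has exactly two bonds into it, and these can be made to
cancel.

A site $y\notin D$ adjacent to $D$ has $\phi(y)=9\ell+1$. Let
$a_1\ge a_2\ge\dots$ be the absolute values of its coordinates, with
$a_3=0$ for $d=2$, and call $y$ \emph{regular} if $a_2\ge a_3+2$. For
regular $y$ let $f,f'$ be the unit steps which reduce $a_1$ and $a_2$. The
only neighbours of $y$ in $D$ are $y+f$ and $y+f'$. We \emph{mark} the
plaquette with corners $y,\,y+f,\,y+f+f',\,y+f'$ and put $J=-1$ on one of
its two bonds at $y$. At all four corners the same two coordinates are
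strictly larger in absolute value than the others, and they keep their
signs. Two of these plaquettes with a common corner thus differ by a
multiple of $f-f'$, and so no two share a bond. The bonds from $D$ to
irregular sites are called \emph{loose}. For an irregular site,
$a_3,\dots,a_d$ leave at most two choices for $(a_1,a_2)$. Hence the number
of loose bonds is
\begin{equation}
\lambda=O(\ell^{d-2}).
\label{loose}
\end{equation}

The core is the cube $Q=\{-\ell,\dots,\ell+1\}^d$, which has even side.
Divide the sites of each face normal to $e_i$ into pairs of neighbours
along $e_{i+1}$, with $e_{d+1}=e_1$. Each pair forms a plaquette with its
two outward neighbours. These plaquettes share no bond, since pairs on
non-parallel faces point in different directions. We mark all of them
except one, namely that on the face $x_1=\ell+1$ which contains
$(\ell+1,1,\dots,1)$. In each marked one we put $J=-1$ on one of the two
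bonds leaving $Q$. All remaining bonds with an end in $D$ get $J=+1$. A bond
with both ends in $D$ which lies in no marked plaquette is called
\emph{plain}.

A translate of $D$ which carries these couplings is a \emph{cell}. The
\emph{excess} of the cell in the configuration $s$ is
\begin{equation}
u(s)=\tfrac14\left[H(s)-\min\{H(s'):\ s'=s\hbox{ outside }D\}\right].
\end{equation}
It is an integer between $0$ and $d|D|$, and it depends only on the spins
in and adjacent to $D$. To detect the orientation of the core we use the
cubes $A=\{1,\dots,\ell\}^d$ inside $Q$ and $A'=A+2\ell e_1$ outside $Q$.
All their bonds are plain. The cell is \emph{trapped} if
\begin{equation}
\omega(s)=\sum_{x\in A}s_x\,s_{x+2\ell e_1}<0 .
\end{equation}

\medskip\noindent
{\bf Lemma.} {\it Let $\ell$ be large and $b=\lceil\ell^{d-1}/5\rceil$.

(i) A cell with $u=0$ is not trapped.

(ii) For any spins outside $D$, the spins in $D$ can be chosen so that the
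cell is trapped and $u=1$.

(iii) If a cell ceases to be trapped in a step which changes at most
$\ell^d/4$ spins, then $u\ge b$ after that step.}
\medskip

To prove the lemma, call a bond broken if $J_{xy}s_xs_y=-1$. Let $p$ be the
number of marked plaquettes and $g(s)$ the number of broken plain bonds.
The marked plaquettes are frustrated and share no bonds, so at least $p+g$
bonds with an end in $D$ are broken. If all spins in $D$ are set to $+1$,
each marked plaquette has exactly one broken bond, whatever the outside
spins are, and the total is at most $p+\lambda$. A broken bond costs two
units of energy, whence
\begin{equation}
2u\ \ge\ g-\lambda .
\label{ug}
\end{equation}
After the step in (iii) we have $0\le\omega<\ell^d/2$. If $v$ and $v'$ are
the numbers of minority spins in $A$ and $A'$, then
$|\omega|\ge\ell^d-2(v+v')$, so $v+v'>\ell^d/4$. By (\ref{iso}),
$g>\ell^{d-1}/2$. Now (\ref{loose}) and (\ref{ug}) give (iii).

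For (i) and (ii), fix the outside spins and let $s$ have $u=0$, so that
$g\le\lambda$. We first show that $s$ is constant on the connected surface
$\Gamma=\{\|x\|=3\ell\}$. The argument is the lattice form of the density
estimate for minimal surfaces. Write $\Lambda_r(z)=\{y:\|y-z\|\le r\}$, and
suppose that two neighbours $x,x'\in\Gamma$ have opposite spins. On
$\Lambda_\ell(x)$ we have $\|y\|\ge2\ell$ and $\phi(y)\le8\ell$, so all
bonds of this cube are plain. For $z=x$ or $x'$ let $U_r$ be the set of
sites in $\Lambda_r(z)$ with spin $s_z$, and put $v_r=|U_r|$. Let
$r\le\ell-2$. Reversing $U_r$ cannot lower the energy, so at least half of
the bonds leaving $U_r$ are unbroken. Each unbroken one ends in
$U_{r+1}\setminus U_r$, and a site outside a cube has at most one neighbour
in the cube. Therefore
\begin{equation}
v_{r+1}-v_r\ \ge\ d\,v_r^{1-1/d},\qquad v_0=1 .
\end{equation}
As $(\xi+2^{-d})^d\le\xi^d+\xi^{d-1}$ for $\xi\ge1$, induction gives
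$v_r\ge(1+2^{-d}r)^d$ for $r\le\ell-1$. Both signs thus occur at least
$(2^{-d}\ell)^d$ times in $\Lambda_\ell(x)$. Then (\ref{iso}) yields
$g\ge2(2^{-d}\ell)^d/(2\ell+1)$, which contradicts $g\le\lambda$ for large
$\ell$.

Let $s^\circ$ arise from $s$ by extending the constant value on $\Gamma$ to
all of $W=\Lambda_{3\ell}(0)$. Only bonds inside $W$ are affected. There
$s^\circ$ breaks one bond per marked plaquette and no plain bond, which is
the least possible. Hence $s^\circ$ has $u=0$ too, and $s$ itself breaks no
plain bond in $W$. The straight line from $(\ell,1,\dots,1)\in A$ to
$(2\ell+1,1,\dots,1)\in A'$ leaves $Q$ along the unmarked plaquette and
consists of plain bonds. It follows that $\omega(s)=\ell^d$, which proves
(i). Finally, reverse the core $Q$ in $s^\circ$. Each marked plaquette
around $Q$ still has one broken bond, and the unmarked one acquires two.
The result has $u=1$ and $\omega=-\ell^d$. This proves (ii) and the lemma.

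We now show that a typical realization contains many cells. Put
$\nu=(20\ell)^d$ and $q=2^{d\nu}$, and take for $\ell$ the largest integer
with $q^6\le1/\delta$. Then $\ell^d$ lies between two constant multiples of
$\ln(1/\delta)$. By the choice of $\delta_0$ we may assume that $\ell$ and
$N\ge\delta_0^{-2}$ are as large as needed. Define
\begin{equation}
M=\lceil N/q^2\rceil,\qquad k=M/q^4,\qquad\hbox{so that}\qquad
M/4\ge k\ge\delta N\ge\sqrt N .
\label{par}
\end{equation}
In comparison, $\nu$ and $b$ are only $O(\ln N)$. The lattice contains at
least $N/(2^d\nu)$ disjoint boxes of side $20\ell$. Each has room for a
centred copy of $D$ together with the adjacent sites. For independent
couplings these copies are cells independently, each with probability at
least $1/q$. The mean number of cells is $\mu\ge N/(2^d\nu q)\ge32M$. By the
Chernoff bound there are fewer than $\mu/2$ with probability at most
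$e^{-\mu/8}\le e^{-4M}$. The constraint $\sum J_{xy}=0$, for even $dN$, has
probability at least $1/(dN+1)$. In both cases there are thus at least $M$
cells, except with probability $(dN+1)e^{-4M}\le e^{-\sqrt N}$.

From here on we fix such a realization and exactly $M$ of its cells.
Nothing is assumed about the other couplings. As the boxes are disjoint,
the spins of one cell do not affect the excess of another. The spins of a
cell can be chosen in at most $q$ ways. To \emph{relax} a cell means to
replace its spins, by some fixed rule, with a choice for which $u=0$. Let
$K(s)$ be the number of cells with $u\ge1$ and $X(s)$ the number of trapped
cells. By (i), $X\le K$. We call $s$ \emph{cold} if
\begin{equation}
K(s)\le M/2\qquad\hbox{and}\qquad X(s)\le k .
\end{equation}
This is a condition on the cells only, so a configuration can be both hot
and cold. Relaxing cells keeps a cold configuration cold. The set of the
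theorem is $G=G_1\cup G_2\cup G_3$ with
\begin{equation}
\begin{split}
G_1&=\{s\hbox{ cold}:\ \hbox{some cell has }u\ge b\},\\
G_2&=\{s\hbox{ cold}:\ K(s)\ge M/4\},\\
G_3&=\{s\hbox{ cold}:\ s\hbox{ is hot}\}.
\end{split}
\end{equation}

To verify (a), take $c$ so small that $c\ln(1/\delta)\le\ell^d/4$. Relaxing
all cells lowers the energy by at least $4K$. A configuration with
$H\le E^0+\delta N$ therefore has $X\le K\le\delta N/4$, and by (\ref{par})
it is cold. Consider the first cold member of the sequence. If it is the
initial one, it lies in $G_3$. Otherwise its predecessor has $K>M/2$ or
$X>k$. In the first case the cold member has $K\ge M/2-\ell^d/4\ge M/4$,
because each spin affects at most one cell, and it lies in $G_2$. In the
second case some cell has just ceased to be trapped, and by (iii) the cold
member lies in $G_1$.

The reason for (b) is that each member of $G$ stores energy which could be
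used, in far more ways, to trap cells. Let $n(E,K,X)$ count the
configurations with given values of $H$, $K$ and $X$. In such a
configuration choose one of the $M-K$ cells with $u=0$ and trap it as in
(ii). The new values are $E+4$, $K+1$ and $X+1$. To undo the operation it
suffices to name one of the $X+1$ trapped cells and its former spins. Hence
\begin{equation}
(M-K)\,n(E,K,X)\ \le\ q\,(X+1)\,n(E+4,K+1,X+1).
\end{equation}
Start from cold values of $K$ and $X$ and iterate $j\le k$ times. Each
iteration contributes a factor of at most $2kq/(M/4)$. Summing over the
starting values, we find for the number $n_c$ of cold configurations
\begin{equation}
n_c(E-4j)\ \le\ \rho^{\,j}\,n(E),\qquad \rho=8/q^3,\qquad 1\le j\le k .
\label{heat}
\end{equation}
Let $F_E$ be the set of cold configurations with energy $E-4j$ for some
integer $j$ with $b\le j\le k$. Since $\rho\le1/2$,
\begin{equation}
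|F_E|\ \le\ 2\rho^{\,b}\,n(E).
\label{F}
\end{equation}
It remains to compare $F_E$ with the part $G_i(E)$ of $G_i$ at energy $E$.

For $s\in G_1(E)$ relax one cell with $u\ge b$. As $u\le d\nu\le k$, the
result lies in $F_E$. We recover $s$ from it by naming the cell and its
former spins, so
\begin{equation}
|G_1(E)|\ \le\ Mq\,|F_E| .
\label{G1}
\end{equation}
For $s\in G_2(E)$ there are at least $(M/4-b)^b\ge(M/8)^b$ ordered lists of
$b$ distinct cells with $u\ge1$. Relaxing the cells of a list lowers the
energy by at least $4b$ and at most $4bd\nu\le4k$, and thus leads to $F_E$.
Each result comes from at most $(Mq)^b$ pairs of a configuration and a
list. Therefore
\begin{equation}
|G_2(E)|\ \le\ (8q)^b\,|F_E| .
\label{G2}
\end{equation}

For $s\in G_3(E)$ we take the energy from the rest of the lattice. Put
$m=\lceil12d/\epsilon\rceil$ and cut each axis into intervals with lengths
between $m$ and $2m$. This divides the lattice into \emph{blocks} of at
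most $\kappa=(2m)^d$ sites, and at most $dN/m$ bonds join different blocks.
Fix a groundstate, and let $\Delta_B$ be the decrease of the energy when
its spins are copied into $s$ on the block $B$. A bond inside a block
contributes equally to $\sum_B\Delta_B$ and to $H(s)-E^0$. A bond between
blocks contributes at least $-4$ to the former and at most $2$ to the
latter. As $s$ is hot,
\begin{equation}
\sum_B\Delta_B\ \ge\ \epsilon N-6dN/m\ \ge\ \epsilon N/2 .
\end{equation}
Since $\Delta_B\le4d\kappa$, at least $2\gamma N$ blocks have $\Delta_B>0$,
and hence $\Delta_B\ge4$, where $\gamma=\epsilon/(16d\kappa)$. At most
$M\nu\le\gamma N$ blocks meet the box of one of our cells, and we discard
these. Each block has bonds to at most $2d$ others. From the remaining
blocks with $\Delta_B\ge4$ we can thus form at least
$(\gamma N-(2d+1)b)^b\ge(\gamma N/2)^b$ ordered lists of $b$ distinct
blocks with no bonds between them. Copying the groundstate on the blocks of
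a list leaves $K$ and $X$ unchanged. It lowers the energy by the sum of
their $\Delta_B$, which lies between $4b$ and $4bd\kappa\le4k$. The result
is in $F_E$, and it comes from at most $(2^\kappa N)^b$ pairs of a
configuration and a list. As $\kappa$ and $\gamma$ do not depend on $\ell$,
\begin{equation}
|G_3(E)|\ \le\ (2^{\kappa+1}/\gamma)^b\,|F_E|\ \le\ (8q)^b\,|F_E| .
\label{G3}
\end{equation}

We add (\ref{G1}), (\ref{G2}) and (\ref{G3}), insert (\ref{F}), and use
$\rho\le8q\rho=64/q^2\le1/q$. The fraction of any energy level which lies
in $G$ is then at most
\begin{equation}
2Mq\rho^{\,b}+4(8q\rho)^b\ \le\ (2Mq+4)\,q^{-b}\ \le\ Nq^{-b}.
\end{equation}
Here $b\ln q\ge\ell^{2d-1}\ge c\,(\ln1/\delta)^{2-1/d}$ for sufficiently
small $c$. This is (b), and the theorem is proven.

The same counting applies to the entropy. Groundstates are cold, so
(\ref{heat}) gives $n(E^0+4j)\ge\rho^{-j}n(E^0)\ge e^{4j}n(E^0)$ for
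$j\le k$. When (\ref{bias}) holds, $\hat E\ge E^0+4j$ with
$j=\lceil\delta_NN/4\rceil$. Consequently
\begin{equation}
\frac1N\ln\sum_{E\le\hat E}n(E)\ \ge\ \frac1N\ln n(E^0)+\delta_N .
\label{ent}
\end{equation}
Even an exact count of the configurations which are at least as good as the
best one found overestimates the groundstate entropy per spin by at least
$\delta_N$.

In conclusion, the power law of \cite{BCH} does not persist on large
lattices, and no optimization of the weights can bring back a power law.
This holds in 2D as well, although groundstates of planar lattices can be
computed in polynomial time by matching \cite{Bar}. For runs of polynomial
length the systematic errors (\ref{bias}) and (\ref{ent}) decay more slowly
than any power of $N$. They eventually dominate the $1/N$ terms used in the
extrapolations of \cite{BCH}. Our bounds are asymptotic. The cells are far
too rare to occur on lattices which can be simulated, so we neither
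question nor sharpen the numerical values obtained for $L\le12$. The
exponential growth suggested by the data of \cite{Dayal,Alder} is faster
than (\ref{tau}) and remains unproven. The theorem does show what a method
with polynomial ergodicity time would have to do: change more than
$(c/2)\ln N$ spins in one step, use weights which depend on more than the
energy, or work out of equilibrium.

\begin{thebibliography}{99}
\bibitem{BY} K. Binder and A.P. Young, Rev. Mod. Phys. {\bf 58}, 801 (1986).
\bibitem{BCH} B.A. Berg, T. Celik and U. Hansmann, {\it Multicanonical
study of the 3D Ising spin glass}, Europhys. Lett. {\bf 22}, 63 (1993).
\bibitem{BN} B.A. Berg and T. Neuhaus, Phys. Lett. B {\bf 267}, 249 (1991);
Phys. Rev. Lett. {\bf 68}, 9 (1992).
\bibitem{Dayal} P. Dayal, S. Trebst, S. Wessel, D. W\"urtz, M. Troyer,
S. Sabhapandit and S.N. Coppersmith, Phys. Rev. Lett. {\bf 92}, 097201
(2004).
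\bibitem{Alder} S. Alder, S. Trebst, A.K. Hartmann and M. Troyer,
J. Stat. Mech. P07008 (2004).
\bibitem{HS} B. Hesselbo and R.B. Stinchcombe, Phys. Rev. Lett. {\bf 74},
2151 (1995).
\bibitem{THT} S. Trebst, D.A. Huse and M. Troyer, Phys. Rev. E {\bf 70},
046701 (2004).
\bibitem{MSJ} F. M\"uller, S. Schnabel and W. Janke, Phys. Rev. E
{\bf 102}, 053303 (2020).
\bibitem{Bar} F. Barahona, J. Phys. A {\bf 15}, 3241 (1982).
\bibitem{BR} N. Bhatnagar and D. Randall, {\it Torpid mixing of simulated
tempering on the Potts model}, Proc. 15th ACM-SIAM Symposium on Discrete
Algorithms (2004).
\bibitem{GR} D. Gillman and D. Randall, {\it Slow convergence of Ising and
spin glass models with well-separated frustrated vertices},
arXiv:2605.25323.
\bibitem{RSP} M. Randeria, J.P. Sethna and R.G. Palmer, Phys. Rev. Lett.
{\bf 54}, 1321 (1985).
\bibitem{CMM} F. Cesi, C. Maes and F. Martinelli, Commun. Math. Phys.
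{\bf 188}, 135 (1997).
\bibitem{HF} D.A. Huse and D.S. Fisher, Phys. Rev. Lett. {\bf 57}, 2203
(1986).
\bibitem{ARS} J.E. Avron, G. Roepstorff and L.S. Schulman, J. Stat. Phys.
{\bf 26}, 25 (1981).
\bibitem{PP} L. Pack and R.A. Puri, arXiv:math-ph/0104020.
\bibitem{Hen} I. Hen, J. Job, T. Albash, T.F. R{\o}nnow, M. Troyer and
D.A. Lidar, Phys. Rev. A {\bf 92}, 042325 (2015).
\bibitem{MP} E. Marinari and G. Parisi, Europhys. Lett. {\bf 19}, 451
(1992).
\bibitem{HN} K. Hukushima and K. Nemoto, J. Phys. Soc. Jpn. {\bf 65}, 1604
(1996).
\bibitem{LW} L.H. Loomis and H. Whitney, Bull. Amer. Math. Soc. {\bf 55},
961 (1949).
\end{thebibliography}

\end{document}
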